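\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4}

\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\DHR}{\mathrm{DHR}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Conjugates of DHR bimodules for abstract spin systems}
\end{center}

\begin{abstract}
Let $A$ be a quasi-local algebra over $\Z^s$ with finite-dimensional local algebras and weak algebraic Haag duality,
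and let $\DHR(A)$ be its braided C$^*$-tensor category of DHR bimodules.
We settle the question of dualizability in $\DHR(A)$.
We first show that, when $A$ has trivial center, an irreducible DHR bimodule has a conjugate if and only if its local multiplicity matrices are normal.
Then we show that this always holds when $A$ is simple, so that $\DHR(A)$ is rigid.
For $s\geq2$ it follows that $\DHR(A)$ is the representation category of a compact supergroup.
Finally, we construct a translation invariant spin chain with trivial center for which $\DHR(A)$ is not rigid.
\end{abstract}

\section{Introduction}

Doplicher, Haag and Roberts described the charges of a quantum field theory by localized endomorphisms of the observables in \cite{DHR},
and they constructed the conjugate of a charge under the assumption that its statistics parameter is non-zero.
Fredenhagen, Rehren and Schroer extended the theory to braid group statistics in \cite{FRS89},
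and Longo related the statistics parameter to the Jones index in \cite{L89}.
The assumption is a real restriction.
Buchholz and Fredenhagen derived it for massive particles in \cite{BF82},
while Carpi found irreducible sectors of Virasoro nets which violate it in \cite{Ca03}.
On the lattice, Nill and Szlach\'anyi developed a DHR theory for Hopf spin chains in \cite{NS97}.
Jones generalized it in \cite{J24} by attaching a braided C$^*$-tensor category $\DHR(A)$ of bimodules
to any quasi-local algebra $A$ with weak algebraic Haag duality.
This category has been used to recover a topological order from its boundary \cite{JNPW},
to study dualities of spin chains \cite{JSW}, and to describe fusion category symmetries \cite{EJ}.

The definition of $\DHR(A)$ does not provide conjugates.
For the chain built from a unitary fusion category, Jones identified $\DHR(A)$ with the Drinfeld center in \cite{J24}, and rigidity follows from this computation.
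Hataishi, Jaklitsch, Jones and Yamashita began the structure theory of general chains with finite-dimensional local algebras in \cite{HJJY},
where they gave conditions for the category to be fusion, modular, or a Drinfeld center.
They put dualizability into the definition of the category and returned to the question of dualizability in their Appendix~A.
There they assumed that DHR bimodules are dualizable as correspondences (Condition~A.1), and proved that the duals are again DHR bimodules.
On the categorical side, Etingof and Penneys proved in \cite{EP} that an indecomposable object $X$ of moderate growth in a braided category is rigid,
provided that the unit is a summand of $Y\otimes X$ for some object $Y$ (see \cite{Mc} for a related criterion in $r$-categories).
This does not apply directly to $\DHR(A)$, because no such $Y$ is given.

Let $A$ be a quasi-local algebra over $\Z^s$ with finite-dimensional local algebras and weak algebraic Haag duality.
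Our main result, Theorem~\ref{thm:simple}, says that $\DHR(A)$ is rigid whenever $A$ is simple.
In particular, Condition~A.1 of \cite{HJJY} always holds for simple $A$.
We need neither translation invariance, nor uniqueness of the trace, nor any generation or finite index hypothesis.
The result comes from an exact criterion.
The vectors of a DHR bimodule $X$ localized in a large ball $F$ form a bimodule over a finite-dimensional C$^*$-algebra, with a square multiplicity matrix $N^F$.
If $A$ has trivial center and $X$ is irreducible, we prove in Theorem~\ref{thm:criterion} that $X$ has a conjugate if and only if $N^F$ is normal for all large $F$,
and that the dimension of $X$ is then the spectral radius $d$ of $N^F$.
This condition can fail when $A$ is not simple, as we show in Proposition~\ref{prop:example}.

The main difficulty is to obtain a statistics parameter inside $\End(X)$, since the usual limit of charge transporters is taken in a weak topology.
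We take instead the partial trace $\lambda_F$ of the braiding in each ball $F$.
By the braid relation, a suitable norm of $\lambda_F$ does not depend on $F$.
As $\lambda_F$ is an orthogonal projection of $\lambda_G$ for $F\subseteq G$, these operators coincide, and they define a scalar $\lambda$.
The counting argument of Etingof and Penneys, applied in one ball, shows that $\lambda\neq0$.
We also extend to bimodules the theorem of Conti and Lechner \cite{CL21} that a unitary $R$-matrix has equal left and right partial traces.
This allows us to expand any localized vector as a \emph{left} linear combination of vectors localized far away.
From this expansion we get $|\lambda|=1/d$, a left $A$-valued inner product on $X$, and localized left bases, which together give the conjugate.

Section~2 contains the definition of $\DHR(A)$ and two lemmas on Yang--Baxter operators over finite-dimensional C$^*$-algebras.
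In Section~3, we introduce balanced DHR bimodules and construct their statistics parameter.
In Section~4, we construct the conjugates, prove the two main theorems, and give the counterexample.

\section{Preliminaries}

We begin by recalling DHR bimodules and their braiding from \cite{J24} and describing their local parts.
Then we study partial traces on finite-dimensional correspondences and prove Lemmas~\ref{lem:YB} and~\ref{lem:family}.

\subsection{DHR bimodules for abstract spin systems}

\begin{defi}
A \emph{net} over $\Z^s$ is a unital C$^*$-algebra $A$ with unital C$^*$-subalgebras $A_F$, indexed by the finite subsets $F\subset\Z^s$,
such that $A_F\subseteq A_G$ for $F\subseteq G$, $[A_F,A_G]=0$ for $F\cap G=\emptyset$, and $\bigcup_FA_F$ is dense in $A$.
For any $S\subseteq\Z^s$, let $A_S$ be the C$^*$-algebra generated by the $A_F$ with $F\subseteq S$. For finite $F$, set
\[
B_F=\{b\in A\mid ab=ba\ \text{for all}\ a\in A_{F^c}\}.
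\]
The net satisfies \emph{weak algebraic Haag duality} if there are $R_0,r\geq0$ such that $B_F\subseteq A_{F^{+r}}$ for every ball $F$ of radius at least $R_0$,
where $F^{+r}$ is the concentric ball with radius increased by $r$.
An \emph{abstract spin system} is a net with weak algebraic Haag duality in which $A_F$ is finite-dimensional for every finite $F$.
\end{defi}

If $s=1$ and the algebras $A_I$ are given only for intervals, as in \cite{HJJY}, we let $A_F$ be generated by the $A_I$ with $I\subseteq F$.
Throughout, $A$ is an abstract spin system.
Then the algebras $B_F$ are finite-dimensional, $A_F\subseteq B_F\subseteq B_G$ for $F\subseteq G$, and the union of the $B_F$ over all balls is dense in $A$.

A \emph{correspondence} over $A$ is a right Hilbert $A$-module $X$ with a unital left action of $A$ by adjointable operators.
Its inner product $\ip{x}{y}$ is linear in $y$, and morphisms are adjointable bimodule maps.
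We write $X\otimes Y$ for the tensor product over $A$, so $\ip{x\otimes y}{x'\otimes y'}=\ip{y}{\ip{x}{x'}y'}$, and we write $X^n$ for the $n$-th tensor power.
We use the operators
\[
\kb{x}{y}:\ \xi\mapsto x\ip{y}{\xi},\qquad \langle x|\otimes1:\ \xi\otimes\eta\mapsto\ip{x}{\xi}\eta.
\]
A \emph{basis} of $X$ is a finite family $\{b_i\}$ with $x=\sum_ib_i\ip{b_i}{x}$ for all $x\in X$.

\begin{defi}[\cite{J24}]
For a correspondence $X$ over $A$ and a ball $F$, set
\[
X_F=\{x\in X\mid ax=xa\ \text{for all}\ a\in A_{F^c}\}.
\]
We call $X$ a \emph{DHR bimodule} if there is $R\geq0$ such that $X_F$ contains a basis of $X$ for every ball $F$ of radius at least $R$.
The full subcategory of such correspondences is denoted by $\DHR(A)$.
\end{defi}

\begin{thm}[{\cite[Theorem 3.13]{J24}}]\label{thm:braid}
The C$^*$-tensor category $\DHR(A)$ has a unitary braiding $\ep_{X,Y}$ with the following property.
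Let $\{b_i\}\subset X_F$ and $\{c_j\}\subset Y_{F'}$ be bases, where the balls $F,F'$ have sufficiently large radii and are sufficiently far apart in terms of these radii,
with $F$ to the left of $F'$ if $s=1$. Then $\ep_{X,Y}(b_i\otimes c_j)=c_j\otimes b_i$.
\end{thm}

A \emph{conjugate} of $X$ is an object $\overline X$ with morphisms $\gamma:A\to\overline X\otimes X$ and $\bar\gamma:A\to X\otimes\overline X$ such that
\begin{equation}\label{eq:conj}
(\bar\gamma^*\otimes1)(1\otimes\gamma)=1_X,\qquad(\gamma^*\otimes1)(1\otimes\bar\gamma)=1_{\overline X}.
\end{equation}
The category is \emph{rigid} if every object has a conjugate. We call $X$ \emph{irreducible} if $\End(X)=\C$.
If $A$ has trivial center and an irreducible $X$ has a conjugate, its \emph{dimension} is $\|\gamma\|\,\|\bar\gamma\|$ \cite{LR97}.

\begin{lem}\label{lem:local}
Let $F\subseteq G$ be balls and let $X,Y$ be DHR bimodules with bases $\{b_i\}\subset X_F$ and $\{c_j\}\subset Y_F$.\\
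{\rm (i)} $X_F$ is a finite-dimensional correspondence over $B_F$, and the natural maps
\[
X_F\otimes_{B_F}B_G\to X_G,\qquad X_F\otimes_{B_F}A\to X,\qquad X_F\otimes_{B_F}Y_F\to(X\otimes Y)_F
\]
are unitary. Morphisms $X\to Y$ restrict to morphisms $X_F\to Y_F$.\\
{\rm (ii)} $X$ is a finite direct sum of irreducible DHR bimodules.
\end{lem}

\begin{proof}
For $x,y\in X_F$ and $a\in A_{F^c}$, we have $\ip{x}{y}a=\ip{a^*x}{y}=\ip{xa^*}{y}=a\ip{x}{y}$, so $\ip{x}{y}\in B_F$.
Clearly $X_F$ is a $B_F$-bimodule. Expanding in the basis gives $X_F=\sum_ib_iB_F$, which is finite-dimensional.
The three maps preserve inner products.
They are onto because $\{b_i\}\subset X_G$ is a basis of $X$ and $\{b_i\otimes c_j\}\subset(X\otimes Y)_F$ is a basis of $X\otimes Y$.
A bimodule map sends $X_F$ into $Y_F$, and this proves (i).
An endomorphism of $X$ is determined by its restriction to $X_F$, so $\End(X)$ is finite-dimensional.
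For a projection $p\in\End(X)$, the family $\{pb_i\}\subset(pX)_F$ is a basis of $pX$.
The same holds in every ball of large radius, hence $pX$ is a DHR bimodule, and (ii) follows.
\end{proof}

Let $K_F(X)$ be the C$^*$-algebra of right $B_F$-linear operators on $X_F$.
By Lemma~\ref{lem:local}, its elements extend uniquely to adjointable operators on $X$, and in this way $K_F(X)\subseteq K_G(X)$.

For a given DHR bimodule $X$, we put $\ep=\ep_{X,X}$ and fix a radius $R\geq R_0$ which is large enough for the definition of a DHR bimodule and for Theorem~\ref{thm:braid}.
Balls of radius at least $R$ are called \emph{admissible}.
For admissible balls, we write $F\prec F'$ if Theorem~\ref{thm:braid} applies to the pair $(F,F')$ and $F^{+r}\cap(F')^{+r}=\emptyset$.
For finitely many admissible balls $F_1,\dots,F_n$, there is an admissible $F'$ with $F_k\prec F'$ for all $k$.
If $F\prec F'$, then $B_F$ commutes with $B_{F'}$ and $X_{F'}$, and $B_{F'}$ commutes with $X_F$. Expanding in bases, we get
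\begin{equation}\label{eq:flip}
\ep(x\otimes y)=y\otimes x\qquad(x\in X_F,\ y\in X_{F'},\ F\prec F').
\end{equation}

\subsection{Yang--Baxter operators on finite-dimensional correspondences}

We use the following parts of the Perron--Frobenius theorem.
A non-negative square matrix has non-zero non-negative left and right eigenvectors for its spectral radius.
They are strictly positive if the matrix is irreducible.
The eigenvalue of any strictly positive eigenvector is the spectral radius.

Let $B=\bigoplus_i\End(V_i)$ be a finite-dimensional C$^*$-algebra with minimal central projections $q_i$.
Every finite-dimensional correspondence over $B$ has the form
\[
M=\bigoplus_{i,j}M_{ij},\qquad M_{ij}=\Hom(V_j,V_i\otimes H_{ij}),\qquad\ip{x}{y}=x^*y,
\]
for Hilbert spaces $H_{ij}$, with different $M_{ij}$ orthogonal.
Its \emph{multiplicity matrix} is $N=(\dim H_{ij})$.
Tensor products correspond to products of matrices, and conjugates to transposes.
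Fix an orthonormal basis of each $H_{ij}$ and call its elements \emph{edges} $i\to j$.
The algebra of bimodule endomorphisms of $M^n$ is $\cP_n=\bigoplus_{i,j}\End(H^n_{ij})$,
where $H^n_{ij}$ has the paths of length $n$ from $i$ to $j$ as an orthonormal basis.

For the rest of this subsection, assume that $M\neq0$ and that $Nt=dt$ for a strictly positive vector $t$. Then $d>0$.
Let $\tau$ be the faithful trace on $B$ with value $t_i$ on the minimal projections of $\End(V_i)$.
On the right $B$-linear operators on $M^n$, define a faithful trace by $\tr(\kb{\xi}{\eta})=d^{-n}\tau(\ip{\eta}{\xi})$. Equivalently,
\begin{equation}\label{eq:tr}
\tr(T)=d^{-n}\sum_k\tau(\ip{\xi_k}{T\xi_k})
\end{equation}
for any basis $\{\xi_k\}$ of $M^n$.
For a vector $\mu$ and $S=(S_{ij})\in\cP_n$, put
\[
\omega_\mu(S)=d^{-n}\sum_{i,j}\mu_it_j\Tr(S_{ij}).
\]
The restriction of $\tr$ to $\cP_n$ is $\omega_m$, where $m_i=\dim V_i$.

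Define the \emph{right partial trace} $\Phi:\cP_{n+1}\to\cP_n$ by
\[
\Phi(\kb{pe}{p'e'})=\delta_{e,e'}\frac{t_j}{d\,t_i}\kb{p}{p'}\qquad(e:i\to j),
\]
where $p,p'$ are paths of length $n$.
It is a $*$-preserving $\cP_n$-bimodule map for the inclusion $S\mapsto S\otimes1$. From the definition and $Nt=dt$, we have
\[
\Phi(S\otimes1)=S,\qquad\Phi(1\otimes S)=1\otimes\Phi(S),\qquad\omega_\mu\circ\Phi=\omega_\mu.
\]
Moreover, for $S\in\cP_{n+1}$ and any right $B$-linear operator $T$ on $M^n$,
\begin{equation}\label{eq:exp}
\tr\big((T\otimes1)S\big)=\tr\big(T\,\Phi(S)\big).
\end{equation}
Indeed, this holds for $T\in\cP_n$, and neither side changes if $T$ is averaged under conjugation by the unitary group of $B$.
If $\mu$ is strictly positive and $\mu N=d\mu$, we also have the \emph{left partial trace}
\[
\Psi(\kb{ep}{e'p'})=\delta_{e,e'}\frac{\mu_i}{d\,\mu_j}\kb{p}{p'}\qquad(e:i\to j).
\]
Reversing all paths exchanges $t$ with $\mu$ and $\Phi$ with $\Psi$, so $\Psi$ has the mirror images of the properties of $\Phi$ with respect to $\omega_\mu$.
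In this case $\omega_\mu$ is a faithful trace on each $\cP_n$, and $\omega_\mu(S\otimes1)=\omega_\mu(S)=\omega_\mu(1\otimes S)$.

A \emph{Yang--Baxter operator} is a unitary $\ep\in\cP_2$ such that $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$,
where $\sigma_k$ denotes $\ep$ acting on the factors $k$ and $k+1$.
For $B=\C$, the equality of the two partial traces in the next lemma is due to Conti and Lechner \cite{CL21}.
The proof of (ii) is the argument of \cite[Section~2]{EP}.

\begin{lem}\label{lem:YB}
Let $\mu$ be strictly positive with $\mu N=d\mu$, let $\ep$ be a Yang--Baxter operator, and put $\lambda=\Phi(\ep)\in\cP_1$. Then\\
{\rm (i)} $\Psi(\ep)=\lambda$ and $\omega_\mu(\lambda^*\lambda)=\omega_\mu(\sigma_1\sigma_2^*)$;\\
{\rm (ii)} $\lambda\neq0$.
\end{lem}

\begin{proof}
Write $\omega=\omega_\mu$ and $\|S\|_2^2=\omega(S^*S)$.
We have $\Phi(\sigma_1\sigma_2\sigma_1^*)=\ep(1\otimes\lambda)\ep^*$ and $\sigma_1\sigma_2\sigma_1^*=\sigma_2^*\sigma_1\sigma_2$.
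Since $\sigma_2$ commutes with $\lambda^*\otimes1\otimes1$ and $\omega$ is a trace,
\[
\omega\big((\lambda^*\otimes1)\ep(1\otimes\lambda)\ep^*\big)
=\omega\big((\lambda^*\otimes1\otimes1)\sigma_2^*\sigma_1\sigma_2\big)
=\omega\big((\lambda^*\otimes1)\ep\big)=\|\lambda\|_2^2.
\]
Both $\lambda\otimes1$ and $\ep(1\otimes\lambda)\ep^*$ have norm $\|\lambda\|_2$, so they are equal. Hence
\[
\|\lambda\|_2^2=\omega\big((\lambda^*\otimes1)\ep\big)=\omega\big(\ep(1\otimes\lambda^*)\big)=\omega(\sigma_1\sigma_2^*).
\]
Put $\kappa=\Psi(\ep)$. Applying $\Psi$ to $\ep(1\otimes\lambda^*)$ gives $\omega(\kappa\lambda^*)=\|\lambda\|_2^2$.
Reversing paths in the displayed identity gives $\|\kappa\|_2^2=\omega(\sigma_2\sigma_1^*)=\overline{\omega(\sigma_1\sigma_2^*)}=\|\lambda\|_2^2$.
Thus $\|\kappa-\lambda\|_2=0$, which proves (i).

Suppose that $\lambda=0$, so that $\Phi(\sigma_{n-1})=0$ for $\sigma_{n-1}\in\cP_n$.
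Put $g_k=\sigma_k\cdots\sigma_{n-1}\in\cP_n$ for $1\leq k\leq n$, with $g_n=1$.
The braid relations give $\sigma_{j+1}g_k=g_k\sigma_j$ for $k\leq j\leq n-2$. Hence, for $k<l$,
\[
g_l^*g_k=(\sigma_k\cdots\sigma_{n-2})\,\sigma_{n-1}\,(\sigma_{n-2}^*\cdots\sigma_{l-1}^*).
\]
The two bracketed products lie in $\cP_{n-1}\otimes1$, so $\Phi(g_l^*g_k)=\delta_{k,l}$ for all $k,l$.
If $u_1,u_2,\dots$ are pairwise $\omega$-orthogonal unitaries in $\cP_{n-1}$, it follows that the unitaries $g_k(u_a\otimes1)\in\cP_n$ are pairwise $\omega$-orthogonal.
By induction, $\dim\cP_n\geq n!$ for all $n$.
But $\dim\cP_n\leq(\sum_{i,j}N_{ij})^{2n}$, a contradiction.
\end{proof}

The trace $\tau$ also determines a $B$-valued \emph{left inner product} on $M$ by
\begin{equation}\label{eq:left}
\tau(\ip{y}{ax})=d\,\tau\big(a\,(x,y)\big)\qquad(a\in B).
\end{equation}
Explicitly, different $M_{ij}$ are orthogonal, and $(x,y)=\frac{t_j}{d\,t_i}\Tr_{H_{ij}}(xy^*)$ for $x,y\in M_{ij}$.
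This form is positive definite, and
\begin{equation}\label{eq:rules}
(ax,y)=a(x,y),\qquad(x,y)^*=(y,x),\qquad(xa,y)=(x,ya^*).
\end{equation}
Fix unit vectors $v_i\in V_i$. For an edge $e:i\to j$ and a vector $u$ in a fixed orthonormal basis of $V_j$, put $x_{e,u}=\kb{v_i\otimes e}{u}\in M_{ij}$. Then
\begin{equation}\label{eq:xeu}
\sum_u\ip{x_{e,u}}{x_{e,u}}=q_j,\qquad
\sum_{e:i\to j}\sum_u(y,x_{e,u})x_{e,u}=\frac{t_j}{d\,t_i}\,y\quad(y\in M_{ij}).
\end{equation}

Now let $\mu$ be non-zero and non-negative with $\mu N=d\mu$, and put $q=\sum_{\mu_i>0}q_i$.
An edge which starts in the support of $\mu$ also ends there.
The \emph{$\mu$-family} $\{z_k\}$ consists of the vectors $\big(\frac{\mu_i}{d\,\mu_j}\big)^{1/2}x_{e,u}$,
for all edges $e:i\to j$ with $\mu_i>0$ and all $u$. It does not depend on $t$.

\begin{lem}\label{lem:family}
Let $\{z_k\}$ be the $\mu$-family.\\
{\rm (i)} We have $\sum_k\ip{z_k}{z_k}=q$. If $\mu_i>0$ and $0\neq y\in M_{ij}$, then
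\[
\sum_k(y,z_k)z_k=\frac{\mu_it_j}{d^2\mu_jt_i}\,y.
\]
{\rm (ii)} Let $\ep$ be a Yang--Baxter operator for which $\Phi(\ep)$ is a scalar $\lambda$. Then, for all $y\in M$,
\[
\sum_k(\langle z_k|\otimes1)\,\ep(z_k\otimes y)=\lambda qy,\qquad
\sum_k(\langle z_k|\otimes1)\,\ep^*(z_k\otimes y)=\bar\lambda qy.
\]
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:xeu} and $\mu N=d\mu$.
For (ii), note that $qM=qMq$ is a correspondence over $qB$ with $(qM)^n=qM^n$.
The restrictions of $t$ and $\mu$ are strictly positive eigenvectors of its multiplicity matrix, and $q\ep$ is a Yang--Baxter operator for it.
By Lemma~\ref{lem:YB}~(i), $\Psi(q\ep)=\Phi(q\ep)=\lambda q$, and so $\Psi(q\ep^*)=\bar\lambda q$.
For a matrix unit $S=\kb{ef}{e'f'}\in q\cP_2$, an edge $e''$ and $y\in M$, we have
\[
\sum_u(\langle x_{e'',u}|\otimes1)\,S(x_{e'',u}\otimes y)=\delta_{e'',e}\,\delta_{e'',e'}\,\kb{f}{f'}\,y.
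\]
Hence $\sum_k(\langle z_k|\otimes1)S(z_k\otimes y)=\Psi(S)qy$ for all $S\in q\cP_2$.
Since $qz_k=z_k$, taking $S=q\ep$ and $S=q\ep^*$ proves (ii).
\end{proof}

\section{Statistics parameter of a balanced DHR bimodule}

This section introduces balanced DHR bimodules. We show that every non-zero DHR bimodule over a simple algebra is balanced,
and then that the local partial traces of the braiding of an irreducible balanced bimodule are all equal to one non-zero scalar.

Let $X$ be a non-zero DHR bimodule. For an admissible ball $F$, let $N^F$ be the multiplicity matrix of the correspondence $X_F$ over $B_F$.
For admissible balls $F\subseteq G$, let $\Lambda=\Lambda^{F,G}$ be the inclusion matrix of $B_F\subseteq B_G$.
Thus $\Lambda_{ik}$ is the multiplicity of the $i$-th simple $B_F$-module in the $k$-th simple $B_G$-module, and $\Lambda$ has no zero row or column.
Comparing multiplicities in the isomorphism $X_F\otimes_{B_F}B_G\cong X_G$ of $B_F$-$B_G$-bimodules, we obtain
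\begin{equation}\label{eq:inter}
N^F\Lambda=\Lambda N^G.
\end{equation}

\begin{defi}
A non-zero DHR bimodule $X$ is \emph{balanced} if there is an admissible ball $F_0$ such that, for every admissible ball $G\supseteq F_0$,
the matrix $N^G$ has a strictly positive left eigenvector and a strictly positive right eigenvector.
\end{defi}

\begin{prop}\label{prop:simple}
If $A$ is simple, then every non-zero DHR bimodule is balanced.
\end{prop}

\begin{proof}
Let $F$ be admissible and let $q_i$ be a minimal central projection of $B_F$.
As $A$ is simple and unital, $1$ is a finite sum of elements $aq_ib$ with $a,b\in A$.
Approximating these by local elements, we see that the ideal generated by $q_i$ in $B_G$ contains an invertible element once $G$ is large enough.
Hence all entries of $\Lambda=\Lambda^{F,G}$ are positive for every ball $G$ containing a suitable ball $G_F$.
For such $G$, choose a non-zero non-negative right eigenvector $t$ of $N^G$ and a non-zero non-negative left eigenvector $\mu$ of $N^F$.
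By \eqref{eq:inter}, $\Lambda t$ is a strictly positive right eigenvector of $N^F$, and $\mu\Lambda$ is a strictly positive left eigenvector of $N^G$.
The first statement holds for every admissible $F$. So we may fix one $F$ and take $F_0=G_F$.
\end{proof}

From now until the end of Proposition~\ref{prop:conj}, $X$ is irreducible and balanced, and $F_0$ is as in the definition.
A \emph{reference trace} is a pair $(\Omega,\tau)$, where $\Omega\supseteq F_0$ is an admissible ball
and $\tau$ is the trace on $B_\Omega$ given by a strictly positive right eigenvector $t^\Omega$ of $N^\Omega$.
For an admissible $F\subseteq\Omega$, the restriction of $\tau$ to $B_F$ is given by $t^F=\Lambda^{F,\Omega}t^\Omega$.
By \eqref{eq:inter}, this is a strictly positive right eigenvector of $N^F$ with the same eigenvalue.
Hence all the matrices $N^F$ have the same spectral radius $d>0$.

A reference trace thus puts every $X_F$ with $F\subseteq\Omega$ into the setting of Subsection~2.2,
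and $\ep$ restricts to a Yang--Baxter operator for $X_F$ by Lemma~\ref{lem:local}.
We write $\Phi_F$ and $(\cdot,\cdot)_F$ for the right partial trace and the left inner product.
Using a basis localized in $F$ in \eqref{eq:tr}, we see that the trace $\tr$ on $K_F(X^n)$ is the restriction of the trace $\tr$ on $K_\Omega(X^n)$.

\begin{thm}\label{thm:lambda}
There is a non-zero $\lambda\in\C$ such that $\Phi_F(\ep)=\lambda$ for every reference trace $(\Omega,\tau)$ and every admissible ball $F\subseteq\Omega$.
\end{thm}

\begin{proof}
Fix a strictly positive left eigenvector $\mu$ of $N^{F_0}$, and let $\lambda_0=\Psi(\ep)\in K_{F_0}(X)$ be the corresponding left partial trace.
It is defined without a reference trace.
Let $(\Omega,\tau)$ be any reference trace and put $\lambda_\Omega=\Phi_\Omega(\ep)$.
By Lemma~\ref{lem:YB}, $\Phi_{F_0}(\ep)=\lambda_0\neq0$.

Let $h=\sum_i(\mu_i/\dim V_i)q_i\in B_{F_0}$, acting on $X^n$ by left multiplication.
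For a bimodule endomorphism $S$ of $(X_{F_0})^n$, we have $\tr(hS)=\omega_\mu(S)$.
The trace of $h$ on the $k$-th simple $B_\Omega$-module is $(\mu\Lambda)_k$, where $\Lambda=\Lambda^{F_0,\Omega}$.
So for a bimodule endomorphism $S$ of $(X_\Omega)^n$, we have $\tr(hS)=\omega_{\mu\Lambda}(S)$.
By \eqref{eq:inter}, $\mu\Lambda$ is a strictly positive left eigenvector of $N^\Omega$.
Applying Lemma~\ref{lem:YB}~(i) in $\Omega$ and in $F_0$, we get
\[
\tr(h\lambda_\Omega^*\lambda_\Omega)=\tr(h\sigma_1\sigma_2^*)=\tr(h\lambda_0^*\lambda_0).
\]
Applying \eqref{eq:exp} in $\Omega$ and in $F_0$ to the operator $h\lambda_0^*\in K_{F_0}(X)$, we get
\[
\tr(h\lambda_0^*\lambda_\Omega)=\tr\big((h\lambda_0^*\otimes1)\ep\big)=\tr(h\lambda_0^*\lambda_0).
\]
Therefore $\tr\big(h(\lambda_\Omega-\lambda_0)^*(\lambda_\Omega-\lambda_0)\big)=0$.
Since $h$ is positive and invertible and $\tr$ is faithful, $\lambda_\Omega=\lambda_0$.
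In particular $\lambda_0$ commutes with the left action of $B_\Omega$.
As $\Omega$ is arbitrary, $\lambda_0\in\End(X)=\C$, and we put $\lambda=\lambda_0$.

Finally, let $F\subseteq\Omega$ be admissible and let $T\in K_F(X)$. By \eqref{eq:exp},
\[
\tr\big(T\,\Phi_F(\ep)\big)=\tr\big((T\otimes1)\ep\big)=\tr(T\lambda_\Omega)=\lambda\,\tr(T).
\]
Hence $\Phi_F(\ep)=\lambda$.
\end{proof}

We call $\lambda$ the \emph{statistics parameter} of $X$. It governs vectors localized in distant balls.

\begin{cor}\label{cor:exchange}
Let $F$ and $F'$ be admissible balls.\\
{\rm (i)} Suppose that $F\prec F'$, $x\in X_F$ and $y\in X_{F'}$. For every reference trace with $\Omega\supseteq F\cup F'$,
\[
(x,y)_\Omega=\lambda\ip{y}{x},\qquad(y,x)_\Omega=\bar\lambda\ip{x}{y}.
\]
{\rm (ii)} Let $\mu$ be non-zero and non-negative with $\mu N^F=d\mu$, with support projection $q\in B_F$ and $\mu$-family $\{z_k\}\subset X_F$. For $y\in X_{F'}$,
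\[
\sum_k\ip{z_k}{y}z_k=
\begin{cases}
\lambda qy&\text{if }F\prec F',\\
\bar\lambda qy&\text{if }F'\prec F.
\end{cases}
\]
\end{cor}

\begin{proof}
(i) Let $a\in B_\Omega$ and $T=\kb{xa}{y}\in K_\Omega(X)$.
Choose bases $\{b_i\}\subset X_F$ and $\{c_j\}\subset X_{F'}$, and put $\alpha_i=\ip{b_i}{x}\in B_F$ and $\beta_j=\ip{y}{c_j}\in B_{F'}$.
Then $\alpha_i$ commutes with $c_j$ and $\beta_j$, and $\beta_j$ commutes with $b_i$.
By \eqref{eq:tr} and \eqref{eq:flip},
\begin{align*}
d^2\,\tr\big((T\otimes1)\ep\big)
&=\sum_{i,j}\tau\big(\ip{b_i\otimes c_j}{Tc_j\otimes b_i}\big)
=\sum_{i,j}\tau\big(\ip{c_j}{\alpha_ia\beta_jb_i}\big)\\
&=\sum_{i,j}\tau\big(\alpha_i\ip{c_j}{ab_i}\beta_j\big)
=\sum_{i,j}\tau\big(\beta_j\ip{c_j}{ab_i}\alpha_i\big)
=\tau(\ip{y}{ax}).
\end{align*}
By \eqref{eq:exp} and Theorem~\ref{thm:lambda}, the left side is $d^2\lambda\,\tr(T)=d\lambda\,\tau(a\ip{y}{x})$.
Comparing with \eqref{eq:left} gives the first formula, and the second is its adjoint.

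(ii) By Theorem~\ref{thm:lambda}, the two identities of Lemma~\ref{lem:family}~(ii) hold for $y\in X_F$.
Both sides are right $A$-linear in $y$, so they hold for all $y\in X$.
For $y\in X_{F'}$, \eqref{eq:flip} gives $\ep(z_k\otimes y)=y\otimes z_k$ if $F\prec F'$, and $\ep^*(z_k\otimes y)=y\otimes z_k$ if $F'\prec F$.
Since $(\langle z_k|\otimes1)(y\otimes z_k)=\ip{z_k}{y}z_k$, the claim follows.
\end{proof}

\section{Rigid braided C$^*$-tensor category $\DHR(A)$}

We now glue the local left inner products of an irreducible balanced bimodule $X$ and use them to construct its conjugate.
This gives the criterion for dualizability and the rigidity of $\DHR(A)$ for simple $A$.

\subsection{Left inner product}

Call an admissible ball $E$ \emph{good} if $N^E$ has a strictly positive left eigenvector $\mu$.
The corresponding $\mu$-family $\{z_k\}\subset X_E$ has $q=1$, so $\sum_k\ip{z_k}{z_k}=1$, and we call it a \emph{full family}.
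So far we only know that the admissible balls containing $F_0$ are good.

\begin{lem}\label{lem:glue}
Let $E$ be a good ball with a full family $\{z_k\}$, and let $F$ be admissible with $E\prec F$ or $F\prec E$.
For $x,y\in X_F$ and every reference trace with $\Omega\supseteq E\cup F$, we have
\[
(x,y)_\Omega=(x,y)_F=\sum_k\ip{z_k}{x}\ip{y}{z_k}.
\]
\end{lem}

\begin{proof}
Let $b$ denote the sum on the right. Suppose that $E\prec F$.
By Corollary~\ref{cor:exchange}, $x=\lambda^{-1}\sum_k\ip{z_k}{x}z_k$ and $(z_k,y)_\Omega=\lambda\ip{y}{z_k}$, so $(x,y)_\Omega=b$.
If $F\prec E$, the same argument applies with $\bar\lambda$ in place of $\lambda$.

Let $c\in A_S$ for a finite set $S$ disjoint from $F$.
Since $b$ does not depend on the reference trace, we may compute it with a ball $\Omega'$ which also contains $S$. By \eqref{eq:rules},
\[
cb=(cx,y)_{\Omega'}=(xc,y)_{\Omega'}=(x,yc^*)_{\Omega'}=(x,c^*y)_{\Omega'}=bc.
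\]
Hence $b\in B_F$. As $\tau(\ip{y}{ax})=d\,\tau(ab)$ holds in particular for $a\in B_F$, we get $(x,y)_F=b$.
\end{proof}

\begin{prop}\label{prop:good}
We have $|\lambda|=1/d$, and every admissible ball is good.
\end{prop}

\begin{proof}
Choose admissible balls with $F_0\prec F$ and $F\prec F'$, and a reference trace with $\Omega\supseteq F\cup F'$. Write $t=t^F$.
Let $\mu$ be non-zero and non-negative with $\mu N^F=d\mu$, with support projection $q$ and $\mu$-family $\{z_k\}\subset X_F$.
Take an edge $i\to j$ with $\mu_i>0$ and a non-zero $y\in(X_F)_{ij}$.
Since $X_{F'}$ contains a basis of $X$, there is $x\in X_{F'}$ with $\ip{y}{x}\neq0$.
By Corollary~\ref{cor:exchange}~(i) and $yq=y$, we have $q(x,y)_\Omega=(x,y)_\Omega=\bar\lambda\ip{y}{x}\neq0$.
By both parts of Corollary~\ref{cor:exchange}, $\sum_k(x,z_k)_\Omega z_k=|\lambda|^2qx$. Therefore
\[
|\lambda|^2(x,y)_\Omega=\sum_k(x,z_k)_\Omega(z_k,y)_\Omega
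=\Big(x,\sum_k(y,z_k)_\Omega z_k\Big)_\Omega
=\frac{\mu_it_j}{d^2\mu_jt_i}\,(x,y)_\Omega.
\]
In the last step we used Lemma~\ref{lem:glue} with $E=F_0$ to replace $(y,z_k)_\Omega$ by $(y,z_k)_F$, and then Lemma~\ref{lem:family}~(i).
Thus $d^2|\lambda|^2=(\mu_i/t_i)/(\mu_j/t_j)$ for every edge $i\to j$ in the support of $\mu$.
Every vertex has an outgoing edge because $N^Ft=dt$, so the support of $\mu$ contains a cycle.
Multiplying along this cycle gives $d|\lambda|=1$.

Next let $E$ be a good ball with a full family $\{z_k\}$, and let $F$ be any admissible ball with $E\prec F$ or $F\prec E$.
We claim that $F$ is good.
Choose a reference trace with $\Omega\supseteq E\cup F$ and write $t=t^F$.
Let $\{w_l\}\subset X_F$ consist of the vectors $(d\,t_i/t_j)^{1/2}x_{e,u}$, for all edges $e:i\to j$ and all $u$. By \eqref{eq:xeu},
\[
\sum_l(y,w_l)_Fw_l=y\quad(y\in X_F),\qquad
\sum_l\ip{w_l}{w_l}=\sum_j\frac{d\,(tN^F)_j}{t_j}\,q_j.
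\]
The first identity shows that the self-adjoint matrix $P=\big((w_l,w_{l'})_F\big)$ is a projection.
Let $U$ be the matrix over $A$ with entries $U_{lk}=\ip{z_k}{w_l}$.
By Lemma~\ref{lem:glue}, $UU^*=P$, so $U^*U\leq1$.
By Corollary~\ref{cor:exchange}~(ii), $\sum_kU_{lk}z_k$ equals $\lambda w_l$ or $\bar\lambda w_l$. Hence
\[
d^{-2}\sum_l\ip{w_l}{w_l}=\sum_{k,k'}\ip{z_k}{(U^*U)_{kk'}z_{k'}}\leq\sum_k\ip{z_k}{z_k}=1.
\]
This says that $(tN^F)_j\leq d\,t_j$ for all $j$.
But $N^Ft=dt$ gives $\sum_j(tN^F)_jt_j=d\sum_jt_j^2$, so all these inequalities are equalities.
Thus $t$ is a strictly positive left eigenvector of $N^F$, which proves the claim.

Finally, let $G$ be any admissible ball and choose $F$ with $F_0\prec F$ and $G\prec F$.
The claim for the pair $(F_0,F)$ shows that $F$ is good, and then the claim for the pair $(F,G)$ shows that $G$ is good.
\end{proof}

\subsection{Rigidity}

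In the next proof, the passage from a left inner product with a finite left basis to a conjugate is the usual one for bi-Hilbertian bimodules \cite{KPW04}.

\begin{prop}\label{prop:conj}
An irreducible balanced DHR bimodule $X$ has a conjugate $\overline X$ in $\DHR(A)$, with $\gamma^*\gamma=d^2$ and $\bar\gamma^*\bar\gamma=1$.
Moreover, $\overline X_F$ contains a basis of $\overline X$ for every ball $F$ which is admissible for $X$.
\end{prop}

\begin{proof}
Let $X_{\rm loc}$ be the union of the spaces $X_G$ over all admissible balls. It is dense in $X$.
Given $x,y\in X_G$, choose $E$ with $G\prec E$. By Proposition~\ref{prop:good}, $X_E$ contains a full family $\{z_k\}$.
By Lemma~\ref{lem:glue}, the element
\begin{equation}\label{eq:global}
(x,y):=(x,y)_\Omega=\sum_k\ip{z_k}{x}\ip{y}{z_k}
\end{equation}
is the same for all reference traces with $\Omega$ large enough.
This defines a positive $A$-valued form on $X_{\rm loc}$, which satisfies \eqref{eq:rules} for $a\in\bigcup_\Omega B_\Omega$.
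Since $\ip{z_k}{x}\ip{x}{z_k}\leq\|x\|^2\ip{z_k}{z_k}$, we have $\|(x,x)\|\leq\|x\|^2$.
By the Cauchy--Schwarz inequality, the form extends continuously to $X$, where it satisfies \eqref{eq:rules} for all $a\in A$.

Let $F$ be admissible, and let $\{w_l\}\subset X_F$ be a full family multiplied by $d$. We claim that
\begin{equation}\label{eq:lbasis}
x=\sum_l(x,w_l)w_l\qquad(x\in X).
\end{equation}
If $x\in X_{F'}$ with $F\prec F'$, Corollary~\ref{cor:exchange} shows that the right side is $d^2|\lambda|^2x=x$.
If $x\in X_G$ for an arbitrary admissible $G$, choose $F'$ with $F\prec F'$ and $G\prec F'$, and a full family $\{z_k'\}\subset X_{F'}$.
By Corollary~\ref{cor:exchange}~(ii), $x=\bar\lambda^{-1}\sum_k\ip{z_k'}{x}z_k'$.
Both sides of \eqref{eq:lbasis} are left $A$-linear in $x$ and agree on each $z_k'$, so they agree on $x$.
The claim follows by continuity.
It implies that $\|x\|\leq\|(x,x)\|^{1/2}\sum_l\|w_l\|^2$, so the two inner products define equivalent norms on $X$.

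Let $\overline X=\{\bar x\mid x\in X\}$ be the conjugate vector space, with
\[
a\,\bar x\,b=\overline{b^*xa^*},\qquad\ip{\bar x}{\bar y}=(x,y).
\]
By \eqref{eq:rules} and the equivalence of norms, $\overline X$ is a correspondence over $A$.
By \eqref{eq:lbasis}, $\{\bar w_l\}$ is a basis of $\overline X$, and it lies in $\overline X_F$.
Since $F$ is any admissible ball, $\overline X$ is a DHR bimodule.

Let $\{b_i\}\subset X_F$ be a basis of $X$. Define adjointable right module maps by
\[
\gamma(a)=\sum_l\bar w_l\otimes w_la,\qquad\bar\gamma(a)=\sum_ib_i\otimes\bar b_ia.
\]
Their adjoints are given by
\begin{align*}
\gamma^*(\bar x\otimes y)&=\sum_l\ip{(x,w_l)w_l}{y}=\ip{x}{y},\\
\bar\gamma^*(x\otimes\bar y)&=\sum_i\big(b_i,y\ip{x}{b_i}\big)=\sum_i\big(b_i\ip{b_i}{x},y\big)=(x,y).
\end{align*}
These are bimodule maps, hence so are $\gamma$ and $\bar\gamma$. We have
\[
(\bar\gamma^*\otimes1)(1\otimes\gamma)x=\sum_l(x,w_l)w_l=x,\qquad
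(\gamma^*\otimes1)(1\otimes\bar\gamma)\bar x=\sum_i\ip{x}{b_i}\bar b_i=\bar x,
\]
which is \eqref{eq:conj}.
Finally $\gamma^*\gamma=\sum_l\ip{w_l}{w_l}=d^2$, and \eqref{eq:global} gives $\bar\gamma^*\bar\gamma=\sum_i(b_i,b_i)=\sum_k\ip{z_k}{z_k}=1$.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $A$ be an abstract spin system over $\Z^s$ with trivial center and let $X$ be an irreducible DHR bimodule. The following are equivalent.\\
{\rm (i)} $X$ has a conjugate in $\DHR(A)$.\\
{\rm (ii)} The matrix $N^F$ is normal for every admissible ball $F$ containing some fixed ball.\\
{\rm (iii)} $X$ is balanced.\\
In this case, for every admissible ball $F$, the conjugate has a basis localized in $F$, and the dimension of $X$ is the spectral radius of $N^F$.
\end{thm}

\begin{proof}
Assume (i), and let $F$ be admissible for both $X$ and $\overline X$.
By Lemma~\ref{lem:local}, the equations \eqref{eq:conj} restrict to $F$.
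So $\overline X_F$ is a conjugate of $X_F$, and its multiplicity matrix is the transpose of $N^F$.
The braiding restricts to an isomorphism $X_F\otimes_{B_F}\overline X_F\cong\overline X_F\otimes_{B_F}X_F$, hence $N^F$ is normal. This gives (ii).

Assume (ii), and consider admissible balls $F\subseteq G$ containing the fixed ball.
Every invariant subspace of a normal matrix is reducing, so $N^F$ is a direct sum of irreducible blocks, where we allow $1\times1$ zero blocks.
Each block has strictly positive left and right eigenvectors for its spectral radius.
Put $\rho_F=\sum_i\rho_iq_i\in B_F$, where $\rho_i$ is the spectral radius of the block containing $i$.
Suppose that $\Lambda_{ik}\neq0$.
Let $\mu$ be the positive left eigenvector of the block of $N^F$ containing $i$, and $t$ the positive right eigenvector of the block of $N^G$ containing $k$, both extended by zero.
Then $\mu\Lambda t>0$ and $\mu N^F\Lambda t=\mu\Lambda N^Gt$, so the two blocks have the same spectral radius.
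Hence $\rho_F=\rho_G$ in $A$.
This element commutes with every $B_G$, so it is a scalar.
Thus all blocks of $N^F$ have the same spectral radius, and adding their eigenvectors gives (iii).

Proposition~\ref{prop:conj} shows that (iii) implies (i) and the last assertion.
\end{proof}

\begin{thm}\label{thm:simple}
Let $A$ be an abstract spin system over $\Z^s$ which is simple as a C$^*$-algebra.
Then $\DHR(A)$ is a semisimple rigid braided C$^*$-tensor category with irreducible unit.
The dimension of every irreducible object is an algebraic integer.
\end{thm}

\begin{proof}
The center of $A$ is trivial, so the unit is irreducible.
By Lemma~\ref{lem:local}, the category is closed under subobjects and every object is a finite direct sum of irreducible ones.
Each irreducible object is balanced by Proposition~\ref{prop:simple}.
By Theorem~\ref{thm:criterion}, it has a conjugate, and its dimension is an eigenvalue of an integer matrix.
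Conjugates extend to finite direct sums, so $\DHR(A)$ is rigid.
\end{proof}

A \emph{compact supergroup} is a compact group $\Gamma$ with a central element $\zeta$ such that $\zeta^2=1$.
Let $\mathrm{Rep}(\Gamma,\zeta)$ be the category of finite-dimensional unitary representations of $\Gamma$,
with the symmetry given by the sign rule for the grading by $\zeta$.

\begin{thm}[\cite{DR89}]\label{thm:DR}
An essentially small rigid symmetric C$^*$-tensor category with irreducible unit, subobjects and direct sums
is equivalent to $\mathrm{Rep}(\Gamma,\zeta)$ for a compact supergroup $(\Gamma,\zeta)$, which is unique up to isomorphism.
\end{thm}

For $s\geq2$, Theorem~\ref{thm:braid} applies to two distant balls in either order, so $\ep_{Y,X}\ep_{X,Y}=1$.
Theorems~\ref{thm:simple} and~\ref{thm:DR} therefore give the following.

\begin{cor}
Let $A$ be a simple abstract spin system over $\Z^s$ with $s\geq2$.
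Then $\DHR(A)\simeq\mathrm{Rep}(\Gamma,\zeta)$ as symmetric C$^*$-tensor categories, for a compact supergroup $(\Gamma,\zeta)$ which is unique up to isomorphism.
\end{cor}

Simplicity cannot be weakened to triviality of the center in Theorem~\ref{thm:simple}.

\begin{prop}\label{prop:example}
There is a translation invariant abstract spin system $A$ over $\Z$, with trivial center and with $B_I=A_I$ for all intervals $I$,
and a DHR bimodule over $A$ which has no conjugate, even among all correspondences over $A$.
\end{prop}

\begin{proof}
Let $e_0,e_1$ be the standard basis of $\C^2$ and let $\mathfrak A=\bigotimes_{\Z}M_2(\C)$.
For an interval $I$, put $\mathfrak A_I=\bigotimes_IM_2(\C)$ and $v_I=e_0^{\otimes I}$, and set
\[
A_I=\{a\in\mathfrak A_I\mid av_I\in\C v_I,\ a^*v_I\in\C v_I\}.
\]
These algebras form a translation invariant net, with $A$ the closure of their union in $\mathfrak A$.
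The maps $a\mapsto\langle v_I,av_I\rangle$ extend to a character $\chi$ of $A$.

Let $b\in\mathfrak A$ commute with $A_{I^c}$, and let $m_x$ be a matrix acting at a site $x\notin I$.
Let $n_y$ be the projection $\kb{e_1}{e_1}$ at a site $y\neq x$ in the same component of $I^c$.
Then $m_xn_y\in A_{I^c}$, so $[b,m_x]n_y=-m_x[b,n_y]$.
As $|y|\to\infty$, the norm of the left side tends to $\|[b,m_x]\|$ and the right side tends to $0$.
Hence $b$ commutes with all such $m_x$, and so $b\in\mathfrak A_I$.
If also $b\in A$, then the identities $\chi(b^*b)=\chi(bb^*)=|\chi(b)|^2$ force $b\in A_I$.
Thus $B_I=A_I$. A central element of $A$ lies in $\mathfrak A_I$ for every $I$, so it is a scalar.

Let $X\subset\mathfrak A$ be the closure of $\bigcup_I\{\xi\in\mathfrak A_I\mid\xi v_I=0\}$.
It is a correspondence over $A$ under multiplication, with $\ip{\xi}{\eta}=\xi^*\eta\in\ker\chi$.
At any site, the matrices $b_1=\kb{e_0}{e_1}$ and $b_2=\kb{e_1}{e_1}$ lie in $X$ and satisfy $b_1b_1^*+b_2b_2^*=1$.
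They form a basis localized at that site, so $X$ is a non-zero DHR bimodule.
Suppose that $X$ has a conjugate $\overline X$.
Then $\gamma\neq0$ by \eqref{eq:conj}, so the central element $\ip{\gamma(1)}{\gamma(1)}$ is a non-zero scalar.
But every inner product in $\overline X\otimes X$ is a limit of sums of inner products in $X$, and hence lies in $\ker\chi$.
This is a contradiction.
\end{proof}

In this example $N^I=\left(\begin{smallmatrix}0&1\\0&1\end{smallmatrix}\right)$ for every interval $I$.
This matrix is not normal, in agreement with Theorem~\ref{thm:criterion}.

\end{document}
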